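# A SHORT PROOF OF THE LAPLACE EXPANSION FOR SUMS OF BANACH SPACE-VALUED RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

Let $Z_n$ be the expectation of $e^{n\Phi}$ evaluated at the mean of $n$ i.i.d. random vectors in a real separable Banach space. Albeverio and Liang [*Ann. Probab.* **33** (2005) 300–336] found the correction of order $1/n$ to the Laplace approximation of $Z_n$. We give a short proof of their theorem. The inverse function theorem provides a function of the partial sums which is a martingale up to an error $o(n^{-2})$ per step, and the expansion follows by adding up $n$ steps. Four derivatives of $\Phi$ suffice, and no assumption on the Taylor remainder is needed.

AMS subject classifications. 60F10, 60B12, 62E20.
*Key words and phrases.* Laplace approximation, asymptotic expansion, Hamilton–Jacobi equation, random walk in a Banach space.

**1. Introduction.** Let $\mu$ be a probability measure on a real separable Banach space $B$, not carried by a proper closed affine subspace. Let $\Phi:B\to\mathbf R$ be of class $C^4$ in the Fréchet sense. We study
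$$Z_n=\int_{B^n}\exp\Big(n\Phi\Big(\frac{x_1+\dots+x_n}{n}\Big)\Big)\,\mu(dx_1)\cdots\mu(dx_n)$$
for large $n$. Put $M(\phi)=\int e^{\phi}d\mu$ for $\phi\in B^*$, and let $h(x)=\sup_\phi\{\phi(x)-\log M(\phi)\}$ be the entropy function of $\mu$. The assumptions and their numbering are those of Albeverio and Liang [1].

ASSUMPTION A1. $\int\exp(K_1\|x\|^2)\,\mu(dx)<\infty$ for some $K_1>0$.

We use this only through the finiteness of all exponential moments of $\|x\|$.

ASSUMPTION A2. $\Phi(x)\le K_2(1+\|x\|)$ on $B$ for some $K_2>0$.

ASSUMPTION A3. $\Phi-h$ attains its maximum at exactly one point $x^*$.

Write
$$U_n=e^{-n(\Phi(x^*)-h(x^*))}Z_n,\qquad \phi^*=D\Phi(x^*),\qquad \Psi_j=D^j\Phi(x^*).$$
Let $\nu_0$ be the image of $e^{\phi^*}\mu/M(\phi^*)$ under $x\mapsto x-x^*$. It is centered, as we recall in Section 2. Throughout, $X,X_1,X_2,\dots$ are independent with law $\nu_0$, and $S_n=X_1+\dots+X_n$.

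Put $\iota\phi=E[\phi(X)X]$, and let $H\subset B$ be the completion of $\iota(B^*)$ for the inner product $\langle\iota\phi,\iota\psi\rangle_H=E[\phi(X)\psi(X)]$. The condition on the support of $\mu$ makes $H$ dense in $B$. The embedding is compact, as one sees by approximating $X$ in $L^2$ by finitely valued vectors. Hence
$$Ax=\iota(\Psi_2(x,\cdot))=E[\Psi_2(x,X)X]$$
defines a compact operator both on $B$ and on $H$. It represents $\Psi_2$ on $H$, since $\langle Ax,y\rangle_H=\Psi_2(x,y)$ for $y\in H$. Let $a_k$ be its nonzero eigenvalues, with orthonormal eigenvectors $f_k\in H$, and put $e_k=\Psi_2(f_k,\cdot)/a_k\in B^*$. Then $\iota e_k=f_k$, so the $e_k$ are orthonormal in $L^2(\nu_0)$.

ASSUMPTION A4. $a_k<1$ for every $k$.

Bolthausen [2] found $\lim U_n$ when $\nu_0$ obeys the central limit theorem. Kusuoka and Liang [9] replaced that hypothesis by a condition on the third Taylor remainder of $\Phi$. For recent work on the corresponding limit with singular pair interactions, see [10]. The term of order $1/n$ was obtained in [1], Theorem 1.3, and we know of no other proof. That theorem requires $\Phi\in C^5$, a bound on $D^5\Phi$ (Assumption A5 there, which we omit) and the following.

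ASSUMPTION A6. For some bounded symmetric bilinear form $\widetilde\Psi_2$ on $B$ and some numbers $\delta_N\downarrow0$, we have $\sum_{k>N,\,a_k>0}a_ke_k^{\otimes2}\le\delta_N\widetilde\Psi_2$ for all $N$.

For us, A6 serves only to make the next three expressions converge. Let $Y$ be a centered Gaussian vector with the covariance of $X$, possibly only cylindrical on $B$. The $e_k(Y)$ are independent standard normal variables. Set
$$\det(I_H-\Psi_2)=\prod_k(1-a_k),\qquad \Psi_2(Y,Y)=\sum_ka_ke_k(Y)^2,\qquad \ell(x)=\sum_k\sqrt{a_k}\,e_k(x)e_k(Y),$$
where $\sqrt{a_k}$ is imaginary if $a_k<0$. Take $Y$ independent of the $X_i$ and put $\ell_i=\ell(X_i)$. In the notation of [1], $\ell_i=(\Psi_2^{1/2}X_i,Y)$.

THEOREM 1.1. *If $\Phi\in C^4$ and* A1–A4 *hold, there are constants $C_0,C_2$ such that*
$$U_n=C_0+\frac{C_2}{n}+o\Big(\frac1n\Big).$$
*If* A6 *holds as well, then $C_0=\det(I_H-\Psi_2)^{-1/2}$ and $C_2=E[e^{\Psi_2(Y,Y)/2}\,\Pi]$, where*
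$$\begin{aligned}
\Pi={}&-\tfrac18\Psi_2(Y,Y)^2+\tfrac1{72}\ell_1^3\ell_2^3+\tfrac1{24}\ell_1^4\\
&+\tfrac1{72}\Psi_3(Y,Y,Y)^2+\tfrac1{24}\Psi_4(Y,Y,Y,Y)\\
&+\tfrac16\Psi_3(X_1,X_1,X_1)\\
&+\big(\tfrac12\ell_1\ell_2+\tfrac14\ell_1^2+\tfrac1{12}\ell_1\ell_3^3\big)\Psi_3(X_1,X_2,X_2)\\
&+\big(\tfrac14\ell_1^2\ell_2\ell_3+\tfrac1{36}\ell_1\ell_2\ell_3\ell_4^3\big)\Psi_3(X_1,X_2,X_3).
\end{aligned}\tag{1.1}$$

REMARK 1.1. The second line of (1.1) needs an interpretation, here as in [1], because $Y$ need not take values in $B$. Let $\hat E$ denote expectation with the normalized weight $e^{\Psi_2(Y,Y)/2}$, and put $J_s=(I-sA)^{-1}$. For a bounded $2j$-linear form $T$, Wick's formula reads
$$\hat E\,T(Y,\dots,Y)=\sum_\pi E\,T_\pi(X_1,J_1X_1,\dots,X_j,J_1X_j).\tag{1.2}$$
Here $\pi$ runs over the pairings of the arguments of $T$, and the $i$th pair is filled by $X_i,J_1X_i$. Lemma 2.3 proves (1.2) when $Y$ is $B$-valued, and also when $T$ is continuous on the Hilbert space in which [1] realizes $Y$. Otherwise we take (1.2) as the definition of its left-hand side. This value is also the limit of those given by the finite-dimensional approximations of Section 4.

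REMARK 1.2. In [1], the last two lines of (1.1) appear as a double sum with weights $(1/2)^{\sum(i_j-1)}$. There $i_j-1$ must be read as $0$ when $i_j=0$. A literal reading would double the coefficients $\frac14$ and $\frac1{12}$ of the fourth line, contrary to Lemma 5.5 of [1]. That lemma has $\frac12$ for the $\frac14$ of the fifth line, but at this place the theorem of [1] agrees with (1.1).

REMARK 1.3. The proof in [1] treats the quadratic, cubic and higher Taylor terms of $\Phi$ by separate arguments, which rest on exponential integrability estimates from [9]. We do not split $\Phi$, and we need neither those estimates nor any limit theorem or moment bound for $S_n/\sqrt n$. We construct a function $V_n=\exp(nu+v+w/n)$ whose expectation stays almost constant as the summands are added one at a time.

The idea is the WKB method, in which $u$ solves a Hamilton–Jacobi equation and the corrections solve transport equations. In finite dimensions it was made rigorous for small-noise diffusions by Fleming and Souganidis [7] and Fleming and James [5], and for jump processes by Fleming and Soner [6], the closest precedent we know. Summing one-step errors is Lindeberg's device. The operators $L_j$ of Section 4 are those of the classical Edgeworth expansion; compare Götze [8]. The Gaussian linearization of $e^{\Psi_2/2}$ is taken from [1], and we use it only to put the constant in the form (1.1).

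Section 2 collects standard facts. Section 3 proves the expansion, Section 4 computes its coefficients, and Section 5 extends it to all orders.

**2. Preparation.** Put
$$\Lambda(\phi)=\log Ee^{\phi(X)},\qquad m(\phi)=E[Xe^{\phi(X)-\Lambda(\phi)}],\qquad F(y)=\Phi(x^*+y)-\Phi(x^*)-\phi^*(y).$$
By A1, $\Lambda:B^*\to\mathbf R$ and $m:B^*\to B$ are $C^\infty$, and $D\Lambda(\phi)\psi=\psi(m(\phi))$. The entropy function $h_0(y)=\sup_\phi\{\phi(y)-\Lambda(\phi)\}$ of $\nu_0$ is convex and nonnegative, and it vanishes exactly at $EX$. Since a critical point of a concave function is a maximum,
$$h_0(m(\phi))=\phi(m(\phi))-\Lambda(\phi).\tag{2.1}$$

We quote Cramér's theorem in Banach spaces, due to Donsker and Varadhan [4], together with Varadhan's lemma; see [3], Sections 2.1 and 3.3. *If $Ee^{L\|X\|}<\infty$ for all $L$, then $h_0$ has compact level sets. Moreover, if $\Gamma\subset B$ is closed and $f:\Gamma\to\mathbf R$ is continuous with $f(y)\le C(1+\|y\|)$, then*
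$$\limsup_{n\to\infty}\frac1n\log E\big[e^{nf(S_n/n)};\,S_n/n\in\Gamma\big]\le\sup_\Gamma(f-h_0).\tag{2.2}$$

The first lemma is Bolthausen's reduction [2].

LEMMA 2.1. *We have $EX=0$ and $U_n=Ee^{nF(S_n/n)}$. Also, $\sup_{\|y\|\ge r}(F-h_0)(y)<0$ for every $r>0$.*

PROOF. For $0<t\le1$, maximality and convexity give
$$\Phi(x^*+ty)-\Phi(x^*)\le h(x^*+ty)-h(x^*)\le t\,(h(x^*+y)-h(x^*)).$$
Hence $\phi^*(y)\le h(x^*+y)-h(x^*)$. By the definition of $\nu_0$,
$$h_0(y)=h(x^*+y)-\phi^*(x^*+y)+\log M(\phi^*),$$
so $h_0$ is minimal at $0$. Thus $EX=0$ and $h(x^*)=\phi^*(x^*)-\log M(\phi^*)$, and a change of measure gives the formula for $U_n$.

By A3, $F-h_0<0$ away from $0$. Since $h_0(y)\ge L\|y\|-\log Ee^{L\|X\|}$ for all $L>0$, A2 shows that $h_0$ is bounded on the closed set $\{F-h_0\ge-1\}$. This set is therefore compact, and the last assertion follows by upper semicontinuity. □

LEMMA 2.2. *For $0\le s\le1$, the inverse $J_s=(I-sA)^{-1}$ exists on $B$. Put $Q_s(x,y)=\Psi_2(J_sx,y)$. Under* A6, *we have $\sum|a_k|e_k(x)^2\le C\|x\|^2$, $\sum|a_k|<\infty$ and*
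$$Q_s(x,y)=\sum_k\frac{a_k}{1-sa_k}\,e_k(x)e_k(y),\qquad x,y\in B.\tag{2.3}$$

PROOF. A solution of $x=sAx$ lies in $H$, and so vanishes by A4. The Fredholm alternative gives $J_s$.

On $H$ we have $\Psi_2=\sum a_ke_k^{\otimes2}$. Hence, by A6,
$$\sum_k|a_k|e_k(x)^2=2\sum_{a_k>0}a_ke_k(x)^2-\Psi_2(x,x)\le C\|x\|^2,\qquad x\in H.$$
By density, this bound and then the series for $\Psi_2$ extend to $B$. Integrating the bound against $\nu_0$ gives $\sum|a_k|<\infty$. Finally, $e_k(Ax)=a_ke_k(x)$ gives (2.3). □

Under $\hat E$, the $e_k(Y)$ are independent centered normal variables with variances $(1-a_k)^{-1}$. So $\ell$ is a centered complex Gaussian field, with
$$\hat E[\ell(x)\ell(y)]=Q_1(x,y),\qquad \hat E|\ell(x)|^2\le C\|x\|^2,\qquad E^X[\ell(X)^2]=\Psi_2(Y,Y).\tag{2.4}$$
Here $E^X$ integrates only over $X,X_1,X_2,\dots$.

Fix increasing finite partitions $\mathcal P_d$ of $B$ which generate the Borel sets. Omitting null cells, put
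$$X^{(d)}=\sum_{\Delta\in\mathcal P_d}1_\Delta(X)\,x_\Delta,\qquad x_\Delta=E[X\mid X\in\Delta].\tag{2.5}$$
These vectors are centered, and they tend to $X$ in every $L^p$, $p<\infty$, by martingale convergence. The next lemma serves only to justify Remark 1.1.

LEMMA 2.3. *Assume* A6. *Then* (1.2) *holds if $Y$ is $B$-valued, or if $T$ is continuous for the seminorm $(\sum|a_k|e_k^2)^{1/2}$.*

PROOF. Suppose $Y$ is $B$-valued. Its expansion in an orthonormal eigenbasis of $A$ converges in every $L^p$, so the usual Wick formula reduces (1.2) to bilinear $T$. Since $J_1x-x=\sum a_k(1-a_k)^{-1}e_k(x)f_k$,
$$\hat ET(Y,Y)-ET(Y,Y)=\sum_k\frac{a_k}{1-a_k}T(f_k,f_k)=ET(X,J_1X)-ET(X,X).$$
It remains to show that $ET(Y,Y)=ET(X,X)$. Realize $Y$ so that $\phi(Y)=W(\phi)$, where $W$ is a white noise on $(B,\nu_0)$. The conditional expectation of $Y$ given the $W(1_\Delta)$, $\Delta\in\mathcal P_d$, is $Y^{(d)}=\sum W(1_\Delta)x_\Delta$, which tends to $Y$ in $L^2$. Both $ET(Y^{(d)},Y^{(d)})$ and $ET(X^{(d)},X^{(d)})$ equal $\sum\nu_0(\Delta)T(x_\Delta,x_\Delta)$, and we let $d\to\infty$.

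The second case is identical, with limits taken in the Hilbert space defined by the seminorm. □

**3. The expansion.** In this section we assume A1–A4 only. Write $z=(s,x)$ for points of $\mathbf R\times B$, with $|z|=|s|+\|x\|$, and call $[0,1]\times\{0\}$ *the axis*. Put
$$\xi=(-1,X),\qquad z_k=(1-k/n,\;S_k/n),\quad 0\le k\le n.$$
Thus $z_k$ is a random walk from $(1,0)$ to $(0,S_n/n)$, with steps distributed as $\xi/n$.

The map $b(y)=m(DF(y))$ is $C^3$, with $b(0)=0$ and $Db(0)=A$. Choose a bounded open interval $\mathcal I\supset[0,1]$ on which $J_s$ exists and is bounded. Then choose $r>0$ such that $\|sJ_s(Db(y)-A)\|\le\frac12$ for $s\in\mathcal I$ and $\|y\|<r$. On this ball, the derivative of $y\mapsto J_s(y-sb(y))$ is within $\frac12$ of the identity, so that map is injective. By the inverse function theorem,
$$\Theta(s,y)=(s,\;y-sb(y))$$
is a $C^3$ diffeomorphism from $\mathcal I\times\{\|y\|<r\}$ onto an open neighborhood $O$ of the axis. It fixes the points with $s=0$ or $y=0$. Define
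$$u(z)=F(y)-s\,h_0(b(y))\qquad\text{for }z=\Theta(s,y).\tag{3.1}$$

LEMMA 3.1. *The function $u$ is $C^4$ on $O$, and $u(0,x)=F(x)$. On the axis, $u=0$, $Du=0$ and $D_x^2u=Q_s$. At $z=\Theta(s,y)$,*
$$E\,e^{Du(z)\xi}=1,\qquad E\big[e^{Du(z)\xi}\,\xi\big]=-\partial_s\Theta(s,y).\tag{3.2}$$

PROOF. Regard $y$ and $\phi=DF(y)$ as $C^3$ functions of $z=(s,x)$. Since $y-x=s\,m(\phi)$, (2.1) gives
$$u=F(y)-\phi(y-x)+s\Lambda(\phi).$$
The partial derivatives of the right-hand side in $y$ and in $\phi$ vanish. Therefore $\partial_su=\Lambda(\phi)$ and $D_xu=\phi$, and both are $C^3$. In particular $Du(z)\xi=\phi(X)-\Lambda(\phi)$, which gives (3.2). On the axis, $y=0$, $\phi=0$ and $D_xy=J_s$, which gives the rest. □

The first identity in (3.2) is the Hamilton–Jacobi equation. It says that $E_z[\,\cdot\,]=E[e^{Du(z)\xi}\,\cdot\,]$ is the expectation for a probability measure. Abbreviate $D^ju(z)(\xi,\dots,\xi)$ to $D^ju(z)\xi^j$, and define $C^2$ functions on $O$ by
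$$g(z)=\tfrac12E_z[D^2u(z)\xi^2],\qquad v(\Theta(s,y))=\int_0^sg(\Theta(t,y))\,dt.\tag{3.3}$$
Differentiating in $s$ and using the second identity in (3.2), we get $E_z[Dv(z)\xi]=-g(z)$. That is,
$$E_z[\alpha_z]=0,\qquad\text{where }\alpha_z=\tfrac12D^2u(z)\xi^2+Dv(z)\xi.\tag{3.4}$$
Finally, define $w\in C^1[0,1]$ by $w(0)=0$ and
$$w'(s)=E\big[\tfrac16D^3u(s,0)\xi^3+\tfrac12D^2v(s,0)\xi^2+\tfrac12\alpha_{(s,0)}^2\big].\tag{3.5}$$

Since the axis is compact, $O$ contains a tube $[0,1]\times\{\|x\|\le3\delta_0\}$ on which $u$, $v$ and all the derivatives just used are bounded. For $0<\delta\le\delta_0$ and $0\le s\le1$, put
$$V_n(z)=\exp\Big(nu(z)+v(z)+\frac{w(s)}n\Big)\quad\text{if }\|x\|\le2\delta,\qquad V_n(z)=0\quad\text{otherwise}.$$

LEMMA 3.2. *For every $\eta>0$ there is a $\delta\in(0,\delta_0]$ such that, for all large $n$,*
$$|EV_n(z+\xi/n)-V_n(z)|\le\frac\eta{n^2}V_n(z)\qquad\text{whenever }\frac1n\le s\le1,\ \|x\|\le\delta.$$

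PROOF. All estimates are uniform in $z$. By the mean value theorem, the ratio $R=V_n(z+\xi/n)/V_n(z)$ is at most $e^{C|\xi|}$. By A1, the event $\{|\xi|>\sqrt n\}$ therefore contributes $O(n^{-3})$ to $ER$. The same is true of its contribution to the $E_z$-expectation of any fixed power of $|\xi|$.

If $|\xi|\le\sqrt n$ and $n^{-1/2}\le\delta$, Taylor's formula gives $R=e^{Du(z)\xi}e^\zeta$, where
$$\zeta=\frac{\alpha_z}n+\frac\beta{n^2},\qquad \beta=\tfrac16D^3u(z')\xi^3+\tfrac12D^2v(z'')\xi^2-w'(s').$$
Here $z',z''$ are within $n^{-1/2}$ of $z$, and $|s'-s|\le1/n$. Since $|\zeta|\le C|\xi|^2/n\le C$,
$$e^\zeta=1+\frac{\alpha_z}n+\frac{\beta+\frac12\alpha_z^2}{n^2}+O\Big(\frac{|\xi|^6}{n^3}\Big).$$
By (3.2) and (3.4),
$$ER=1+n^{-2}E_z\big[\beta+\tfrac12\alpha_z^2;\ |\xi|\le\sqrt n\big]+O(n^{-3}).$$

The points $z,z',z''$ are within $2\delta$ of $(s,0)$. Replace them by $(s,0)$, and $s'$ by $s$. The derivatives involved are continuous and the axis is compact, so for small $\delta$ and large $n$ this changes the last expectation by at most $\eta/2$. After the replacement, that expectation is $O(n^{-3})$ by (3.5). □

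LEMMA 3.3. *For every $\delta\in(0,\delta_0]$ there is a $\kappa>0$ such that, for all large $n$,*
$$E\big[V_n(z_k);\ \|S_k/n\|\ge\delta/2\big]\le e^{-\kappa n},\qquad0\le k\le n.$$

PROOF. Let $0<t\le1$ and $\delta/3\le\|x\|\le3\delta$, and write $(1-t,x)=\Theta(1-t,y)$. Then $\|x\|\le C\|y\|$ and $y=t(x/t)+(1-t)b(y)$. By (3.1), the convexity of $h_0$ and Lemma 2.1,
$$u(1-t,x)-t\,h_0(x/t)\le F(y)-h_0(y)\le-2\kappa\tag{3.6}$$
for some $\kappa>0$ independent of $t$ and $x$.

Suppose the assertion fails along a sequence of pairs $(n,k)$ with $n\to\infty$. We may assume that $k/n\to t\in[0,1]$.

If $t>0$, then on the event $\{\delta/2\le\|S_k/n\|\le2\delta\}$ the vector $x=tS_k/k$ differs from $S_k/n$ by $o(1)$, uniformly. So $\delta/3\le\|x\|\le3\delta$ and
$$\log V_n(z_k)=\frac kt\,u(1-t,x)+o(n).$$
By (2.2) applied to $S_k/k$, and by (3.6), the expectation is at most $e^{-2\kappa n+o(n)}$.

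If $t=0$, the bound $V_n\le e^{Cn}$ and Chebyshev's inequality show that the expectation is at most $e^{Cn-Ln\delta/2}(Ee^{L\|X\|})^k$. For large fixed $L$, this too is at most $e^{-2\kappa n+o(n)}$. Both cases give a contradiction. □

PROPOSITION 3.4. *As $n\to\infty$, $U_n=e^{v(1,0)}(1+w(1)/n)+o(1/n)$.*

PROOF. Fix $\eta>0$, take $\delta$ from Lemma 3.2, and put $p_k=EV_n(z_k)$. Then
$$p_0=e^{v(1,0)+w(1)/n},\qquad p_n=E\big[e^{nF(S_n/n)};\ \|S_n/n\|\le2\delta\big].$$
By (2.2) and Lemma 2.1, $U_n-p_n$ is exponentially small.

To compare $p_{k+1}$ with $p_k$, condition on $S_k$ and apply Lemma 3.2 on the event $\{\|S_k/n\|\le\delta\}$. The complementary event contributes at most $e^{-\kappa n}$ to $p_k$, by Lemma 3.3. On it, either $\|S_{k+1}/n\|\ge\delta/2$ or $\|X_{k+1}\|\ge n\delta/2$. For large $n$ its contribution to $p_{k+1}$ is therefore at most
$$e^{-\kappa n}+e^{Cn}P(\|X\|\ge n\delta/2)\le2e^{-\kappa n}.$$
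Hence
$$|p_{k+1}-p_k|\le\eta n^{-2}p_k+3e^{-\kappa n}.$$
For large $n$, induction on $k$ gives $p_k\le2p_0$, and summation gives $|p_n-p_0|\le3\eta p_0/n$. Since $p_0$ is bounded and does not depend on $\eta$, we get $n(U_n-p_0)\to0$. □

This proves the first assertion of Theorem 1.1, with $C_0=e^{v(1,0)}$ and $C_2=C_0w(1)$.

**4. The coefficients.** Now assume A6 as well. Since $Du$ vanishes along the axis, $D^2u(s,0)\xi^2=Q_s(X,X)$. By (3.3) and (2.3),
$$v(1,0)=\frac12\int_0^1\sum_k\frac{a_k}{1-sa_k}\,ds=-\frac12\sum_k\log(1-a_k).$$
Thus $C_0=\det(I_H-\Psi_2)^{-1/2}=Ee^{\Psi_2(Y,Y)/2}$. It remains to prove the identity
$$w(1)=\hat E\,\Pi.\tag{4.1}$$
The construction of $u,v,w$ and Lemma 3.2 made no use of A2 or A3. They apply to any centered $X$ and any $F\in C^4$ with $F(0)=0$ and $DF(0)=0$, provided A1 and A4 hold. We use this freedom to simplify $X$ and $F$.

LEMMA 4.1. *It suffices to prove* (4.1) *when $X$ takes finitely many values, $B$ is their span and $F$ is a polynomial of degree at most four.*

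PROOF. Each side of (4.1) is given by a fixed finite formula in $\Psi_2,\Psi_3,\Psi_4$, the operators $J_s$ and independent copies of $X$. The only operations in it are substitution into multilinear maps, sums, products, expectation and integration over $s$.

For the right-hand side, this follows from (1.2) and from Wick's formula for the field (2.4). For the left-hand side, (3.3) and (3.5) involve only the derivatives of order at most three of $\Theta$, $\Theta^{-1}$ and $Du=(\Lambda(DF(y)),DF(y))$ on the axis. The chain rule expresses these as polynomials in $s$, $J_s$, the $\Psi_j$ and the derivatives of $\Lambda$ and $m$ at $0$. The latter are polynomials in the moments of $X$.

So neither side changes if $F$ is replaced by its Taylor polynomial of degree four. Next replace $X$ by $X^{(d)}$ from (2.5). The corresponding operators $A^{(d)}$ tend to $A$ in norm. For large $d$, therefore, $(I-sA^{(d)})^{-1}$ exists for all $s\in[0,1]$, which is A4, and it tends to $J_s$ uniformly in $s$. Since $X^{(d)}\to X$ in every $L^p$, each side of (4.1) for $X^{(d)}$ tends to the same side for $X$.

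Finally, the span of the values of $X^{(d)}$ contains the ranges of the corresponding maps $b$ and $A^{(d)}$. Restricting to it changes neither side. □

From now on we are in this finite-dimensional situation, where $u,v,w$ are smooth. Let $D_X$ denote differentiation with respect to $x$ in the direction $X$. Introduce the commuting operators
$$L_2=\tfrac12ED_X^2,\qquad L_3=\tfrac16ED_X^3,\qquad L_4=\tfrac1{24}ED_X^4-\tfrac12L_2^2,\qquad\mathcal D=L_2-\partial_s.$$
Because $u$ and $Du$ vanish on the axis, the function
$$G(\varepsilon,s,x)=\exp\big(\varepsilon^{-2}u(s,\varepsilon x)+v(s,\varepsilon x)+\varepsilon^2w(s)\big)$$
extends smoothly across $\varepsilon=0$. Let $G_j(s,x)$ be its Taylor coefficient of order $j$ in $\varepsilon$. It is $e^{Q_s(x,x)/2}$ times a polynomial in $x$ whose coefficients are smooth in $s$. Let $Y'$ be an independent copy of $Y$.

LEMMA 4.2. *We have*
$$C_0w(1)=E\big[(G_2+L_3G_1+L_4G_0+\tfrac12L_3^2G_0)(0,Y')\big].\tag{4.2}$$

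PROOF. Fix $s\in(0,1]$ and $x\in B$. With $\varepsilon=n^{-1/2}$, Lemma 3.2 at the point $(s,\varepsilon x)$ gives
$$EG(\varepsilon,s-\varepsilon^2,x+\varepsilon X)-G(\varepsilon,s,x)=o(\varepsilon^4).$$
Since $X$ is bounded and centered, Taylor's formula shows that the left-hand side is
$$\big(\varepsilon^2\mathcal D+\varepsilon^3L_3+\varepsilon^4(L_4+\tfrac12\mathcal D^2)\big)G+O(\varepsilon^5).$$
Comparing coefficients, we find
$$\mathcal DG_0=0,\qquad\mathcal DG_1=-L_3G_0,\qquad\mathcal DG_2=-L_3G_1-L_4G_0.$$
Consequently
$$K=G_2+(1-s)(L_3G_1+L_4G_0)+\tfrac12(1-s)^2L_3^2G_0$$
solves the heat equation $\mathcal DK=0$.

By Gaussian integration by parts, $EK(s,\sqrt{1-s}\,Y')$ is therefore constant in $s$. Differentiation under the expectation is legitimate, since the eigenvalues $(1-s)a_k/(1-sa_k)$ of $(1-s)Q_s$ are at most $\max(a_k,0)<1$. The values at $s=1$ and $s=0$ are the two sides of (4.2). □

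We now evaluate (4.2). At $s=0$ we have $G=\exp(\varepsilon^{-2}F(\varepsilon x))$. Writing $\Psi_j(x)$ for $\Psi_j(x,\dots,x)$, we get
$$G_0=e^{\Psi_2(x)/2}=E^Ye^{\ell(x)},\qquad G_1=\tfrac16\Psi_3(x)G_0,\qquad G_2=\big(\tfrac1{72}\Psi_3(x)^2+\tfrac1{24}\Psi_4(x)\big)G_0.$$
The term $G_2$ gives the second line of (1.1).

In the other terms, replace $G_0$ by $e^{\ell}$ and integrate over $Y$ last. Fubini's theorem applies because, for $p>1$ close to $1$,
$$E|e^{\ell(Y')}|^p=\prod_{a_k>0}(1-p^2a_k)^{-1/2}<\infty.$$
For fixed $Y$ and any polynomial $P$, completing the square gives
$$E^{Y'}\big[e^{\ell(Y')}P(Y')\big]=e^{\Psi_2(Y,Y)/2}\,E^{Y'}P\big(Y'+E^X[\ell(X)X]\big).\tag{4.3}$$
For complex $\ell$, this follows from the real case by analytic continuation.

First,
$$(L_4+\tfrac12L_3^2)e^\ell=e^\ell\,E^X\big[\tfrac1{24}\ell_1^4-\tfrac18\ell_1^2\ell_2^2+\tfrac1{72}\ell_1^3\ell_2^3\big].$$
By (4.3) and (2.4), this gives the first line of (1.1). Next, Leibniz's rule gives
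$$\begin{aligned}
L_3\big(\tfrac16e^\ell\Psi_3\big)(x)=e^{\ell(x)}E^X\big[&\tfrac16\Psi_3(X_1,X_1,X_1)+\tfrac12\ell_1\Psi_3(x,X_1,X_1)\\
&+\tfrac14\ell_1^2\Psi_3(x,x,X_1)+\tfrac1{36}\ell_1^3\Psi_3(x,x,x)\big].
\end{aligned}$$
Apply (4.3), recalling that $Y'$ is symmetric and has the covariance of $X$. Under $e^{\Psi_2(Y,Y)/2}E^X$, the four terms become, in order,
$$\begin{gathered}
\tfrac16\Psi_3(X_1,X_1,X_1),\qquad\tfrac12\ell_1\ell_2\Psi_3(X_2,X_1,X_1),\\
\tfrac14\ell_1^2\big(\Psi_3(X_2,X_2,X_1)+\ell_2\ell_3\Psi_3(X_2,X_3,X_1)\big),\\
\tfrac1{36}\ell_1^3\big(3\ell_2\Psi_3(X_2,X_3,X_3)+\ell_2\ell_3\ell_4\Psi_3(X_2,X_3,X_4)\big).
\end{gathered}$$
After relabeling the $X_i$, these are the last three lines of (1.1). So (4.1) holds, and Theorem 1.1 is proved. □

**5. Higher orders.** Further terms are obtained by repeating (3.3).

PROPOSITION 5.1. *Let $N\ge1$. If $\Phi\in C^{2N+2}$ and* A1–A4 *hold, there are constants $C_{2j}$ such that $U_n=\sum_{j=0}^NC_{2j}n^{-j}+o(n^{-N})$.*

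PROOF. Use the exponent $\sum_{j=0}^{N+1}n^{1-j}u_j$ in $V_n$, with $u_0=u\in C^{2N+2}$. In the expansion of $e^\zeta$ in the proof of Lemma 3.2, the coefficient of $n^{-j}$, $j\ge1$, has the form $Du_j(z)\xi+P_j$. Here $P_j$ is a polynomial in the $D^iu_l(z)\xi^i$ with $l<j$ and $i+l\le j+1$.

Put $g_j(z)=E_zP_j$. For $1\le j\le N$, define $u_j$ from $g_j$ as $v$ was defined from $g$. By induction, $g_j$ and $u_j$ are $C^{2N+2-2j}$, and $g_{N+1}$ is continuous. Put $u_{N+1}(s)=\int_0^sg_{N+1}(t,0)\,dt$.

Shrink $\delta_0$ so that the derivatives involved are bounded, and expand $u_l$ to order $N+2-l$. The proof of Lemma 3.2 then gives the error $\eta n^{-N-1}$. Lemma 3.3 is unchanged, and the summation in Proposition 3.4 gives $U_n=V_n(1,0)+o(n^{-N})$. Since $u_0(1,0)=0$, this is the assertion. □
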